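\documentclass[a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=3cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{athm}{Theorem}
\renewcommand{\theathm}{\Alph{athm}}
\newtheorem{acoro}[athm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}
\newtheorem{assumption}[thm]{Assumption}
\newcommand{\bZ}{\mathbb Z}
\newcommand{\bR}{\mathbb R}
\newcommand{\bF}{\mathbb F_2}
\newcommand{\fS}{\mathfrak S}
\newcommand{\cG}{\mathcal G}
\newcommand{\cK}{\mathcal K}
\newcommand{\cP}{\mathcal P}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cR}{\mathcal R}
\newcommand{\cBf}{\mathcal B_{\mathsf f}}
\newcommand{\Emb}{\mathrm{Emb}}

\begin{document}
\title{\Large\bfseries Optimal twisted homological stability\\ for configuration spaces}
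\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Palmer proved that the unordered configuration spaces of an open, connected manifold are homologically stable with coefficients in any functor of degree $d$ on the partial braid category. Krannich extended this to all coefficient systems of finite degree, at the price of replacing $d$ by $2d$ in the stable range. We determine the optimal range. For a system that has degree $d$ from the outset, the correct constant is $d$. For a system that only eventually has degree $d$, it is $\lceil 3d/2\rceil$; this appears to be new even for the symmetric groups and the braid groups. We also find the optimal constants in all intermediate cases, and deduce a periodicity theorem for closed manifolds.
\end{abstract}

\section{Introduction}

We study the spaces
\[
C_n(M,X)=(\Emb(n,M)\times X^n)/\fS_n
\]
of $n$-element subsets of a manifold $M$ whose elements carry labels in a space $X$.

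\begin{assumption}
The manifold $M$ is connected, non-compact, without boundary and of dimension $m\geq2$. The space $X$ is path-connected.
\end{assumption}

Bringing in a point from infinity defines a stabilisation map $s\colon C_n(M,X)\to C_{n+1}(M,X)$. Its effect on untwisted homology is classical.

\begin{thm}[\cite{McD75,Seg79,RW13}]\label{tUntwisted}
On integral homology, $s$ is injective in all degrees and bijective in degrees $*\leq\frac n2$.
\end{thm}

\subsection{Twisted homological stability.}

A twisted coefficient system $T$ (Definition \ref{dTCS}) provides $\pi_1C_n(M,X)$-modules $T_n$ and maps
\begin{equation}\label{eStab}
s\colon H_*(C_n(M,X);T_n)\longrightarrow H_*(C_{n+1}(M,X);T_{n+1}).
\end{equation}
Extending work of Betley \cite{Bet02}, Palmer \cite[Theorem A]{Pal18} considered functors $T$ of degree $d$ on the partial braid category $\mathcal B(M,X)$. He proved that \eqref{eStab} is then split-injective, and an isomorphism for $*\leq\frac{n-d}2$. Such a functor must be able to forget points as well as add them, which excludes examples like the Burau representations.

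Krannich \cite[Theorem D]{Kra19} treated all systems \emph{of degree $d$ at $N$}. Roughly, these are the systems that are polynomial of degree $d$ once $n\geq N$ (Definition \ref{dDegree}). For $n>N$ he showed that \eqref{eStab} is surjective for $*\leq\frac{n-2d}2$ and an isomorphism for $*\leq\frac{n-2d-2}2$. Our main result gives the best possible ranges.

\begin{athm}\label{tMain}
Let $T$ be a twisted coefficient system of degree $d\geq0$ at $N\geq0$, and set
\[
c=\max(d,N-1),\qquad e=\min\bigl(c,\lceil\tfrac{3d}2\rceil\bigr),\qquad f=\min\bigl(c,\lfloor\tfrac{3d}2\rfloor+1\bigr).
\]
For $n\geq N$, the map \eqref{eStab} is surjective in degrees $*\leq\frac{n-e}2$ and an isomorphism in degrees $*<\frac{n-f}2$.

If $T$ is a functor of degree $d$ on the injective braid category $\cBf(M,X)\subset\mathcal B(M,X)$, then \eqref{eStab} is an isomorphism in degrees $*\leq\frac{n-d}2$.
\end{athm}

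The last sentence says that Palmer's range holds unchanged without the maps that forget points.

\begin{athm}\label{tSharp}
Fix $M$, $X$, $d\geq1$ and $N\geq0$, and define $e$ and $f$ as above.
\begin{itemize}
\item[\textup{(a)}] There is a system of degree $d$ at $N$ such that, for every $i\geq0$, the map \eqref{eStab} is not surjective in degree $i$ when $n=2i+e-1$.
\item[\textup{(b)}] Suppose that $N>d+1$ or that $H^1(M\times X;\bF)\neq0$. There is a system of degree $d$ at $N$ such that, for every $i\geq0$, the map \eqref{eStab} is not injective in degree $i$ when $n=2i+f$.
\end{itemize}
\end{athm}

Some hypothesis is needed in (b): if $m\geq3$ and $M\times X$ is simply-connected, every system is a functor on $\cBf(M,X)$. The condition $n\geq N$ cannot be dropped from Theorem \ref{tMain}, as a system concentrated at $n=N-1$ shows when $N$ is large.

\begin{rmk}[\emph{Inverting $2$}]\label{rHalf}
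Suppose that $m\geq3$ and that $T$ takes values in $\bZ[\frac12]$-modules. For $n\geq N$, the map \eqref{eStab} is then surjective for $*\leq n-d$ and an isomorphism for $*<n-d$. If $m=2$ and $T$ is rational, the same holds with $d+1$ in place of $d$. This is proved at the end of \S\ref{sProof}. We do not claim that these ranges are optimal.
\end{rmk}

\begin{rmk}[\emph{The factor $\frac32$}]
The usual induction, which goes back to Dwyer \cite{Dwy80}, lowers the degree of $T$ by one at the cost of one homological degree, that is, of two points. We show that for the shifted system $\Sigma T$ the same cost lowers the degree by \emph{two} (Lemma \ref{lKey}). Returning from $\Sigma T$ to $T$ costs one further point (Lemma \ref{lResolution}).
\end{rmk}

\begin{rmk}[\emph{Related results}]
Non-split coefficients for the symmetric groups and for surface braid groups were treated in \cite{RWW17}, with constant $2d$. For the symmetric groups, Putman \cite[Theorems A and A$'$]{Put23} proved surjectivity on $H_i$ for $n\geq2i+\max(d,N)$ and for $n\geq\max(N,2i+2d)$; see Bahran \cite{Bah23} for refinements. Ranges of the first kind, for general families of groups, appear in \cite{MPP19}. Our bounds in terms of $c$ are the sharp analogue of these for configuration spaces. Their proof uses an explicit twisted version of the module cell structures of \cite{GKRW18,Him21,RW24}. We know of no earlier integral bound with a constant that is independent of $N$ and grows more slowly than $2d$. Krannich also allows labels in a non-trivial fibration, which we do not discuss.
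\end{rmk}

\subsection{Corollaries.}

The map $C_n(\bR^m)\to B\fS_n$ is $(m-1)$-connected. Taking $m$ large therefore gives the following, and taking $m=2$ gives its analogue for the braid groups.

\begin{acoro}
Let $V$ be an FI-module of degree $d\geq1$ at $N$, and let $n\geq N$. The map $H_i(\fS_n;V_n)\to H_i(\fS_{n+1};V_{n+1})$ is surjective for $n\geq2i+\lceil\frac{3d}2\rceil$ and bijective for $n\geq2i+\lfloor\frac{3d}2\rfloor+2$. Neither bound can be lowered uniformly in $N$.
\end{acoro}

Stability fails for closed manifolds, already for $H_1(C_n(S^2);\bZ)$. With constant finite coefficients, however, Kupers and Miller \cite{KM16} proved periodicity, sharpening results of Nagpal and of Cantero and Palmer. Their method combines with Theorem \ref{tMain} as follows.

\begin{acoro}\label{cClosed}
Let $M$ be the complement of a closed coordinate ball in a closed, connected manifold $\hat M$. Let $T$ be a system of $\bZ/\ell$-modules of degree $d$ at $N$, where $\ell\geq2$. Suppose that the action on each $T_n$ factors through $\pi_1C_n(\hat M,X)$, which is automatic if $m\geq3$. Then
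\[
H_*(C_n(\hat M,X);T_n)\cong H_*(C_{n+\ell}(\hat M,X);T_{n+\ell})\qquad\text{for }n\geq N\text{ and }*<\tfrac{n-f}2.
\]
\end{acoro}

\paragraph*{A note on terminology.}
A \emph{local system} lives on one space, whereas a \emph{system} means a twisted coefficient system. The \emph{rank} of a configuration is its number of points. A complex is \emph{$t$-connective} if its homology vanishes in degrees $<t$. The \emph{total complex} of a cube of complexes is its iterated mapping cone. We write $S_*$ for singular chains and $\underline n=\{1,\ldots,n\}$.

\section{Twisted coefficient systems}

\subsection{Setup.}
As in \cite[\S2.1]{Pal18}, we view $M$ as the interior of a manifold with non-empty boundary. Discarding all of the boundary except an open disc gives a manifold $W$ with interior $M$ and boundary $D\cong\bR^{m-1}$. We fix $x_0\in X$. A point of $D$ that is added to a configuration receives the label $x_0$.

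We will meet configuration spaces in which some points move freely in a manifold while others are confined to its boundary. Pushing the former along a collar proves the following.
\begin{itemize}
\item[(P)] Forbidding the freely moving points to lie on some or all of the boundary does not change the homotopy type.
\end{itemize}
In particular $C_n(W,X)\simeq C_n(M,X)$. The stabilisation map is $s(x)=x\cup b$, for any $b\in D$.

\subsection{Twisted coefficient systems.}

\begin{defn}\label{dTCS}
A \emph{twisted coefficient system} is a local system $T$ on $\coprod_nC_n(W,X)$ together with maps $\iota_a\colon T(x)\to T(x\cup a)$ for $a\in D\smallsetminus x$. These must form a morphism of local systems on the space of pairs $(x,a)$, and satisfy $\iota_a\iota_b=\iota_b\iota_a$ for $a\neq b$. We write $T_n$ for a stalk in rank $n$.
\end{defn}

By (P), this amounts to $\pi_1C_n(M,X)$-modules $T_n$ with equivariant maps $T_n\to T_{n+1}$, such that the half-twist of the two new points fixes the image of $T_n$ in $T_{n+2}$. Half-twists generate the braid groups, so this is the notion used in \cite[\S4]{Kra19}. The map \eqref{eStab} is induced by $\iota_b$.

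A functor on $\cBf(M,X)$ (see \cite[\S3.1]{Pal18}) has more structure. It has maps $T(y)\to T(x)$ for \emph{all} subconfigurations $y\subseteq x$, compatible with composition and parallel transport. An FI-module, that is, a functor on finite sets and injections, gives an example by evaluation on the underlying set of $x$.

\subsection{Shifts.}
For a finite set $A\subset D$, put $T_A(x)=T(x\cup A)$. This is a system once $D$ is shrunk to a half-space $\{t_1>r\}$ disjoint from $A$. Shrinking $D$ induces an equivalence between categories of systems, so we leave it implicit.

The \emph{shift} of $T$ is $\Sigma T=T_a$, and it comes with the morphism $\iota=\iota_a\colon T\to\Sigma T$. Parallel transport gives $T_A\cong\Sigma^{|A|}T$. It also gives an isomorphism $T_a\cong T_b$ that carries $\iota_a$ to $\iota_b$. (When $m=2$, the two orientations of $D$ give the two possible braiding conventions for $\Sigma$. Our arguments apply to either.)

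\section{Degree and regularity of a twisted coefficient system}

\subsection{Degree.}

\begin{defn}[\cite{RWW17,Kra19}]\label{dDegree}
A system $T$ has \emph{degree $-1$ at $N$} if $T_n=0$ for $n\geq N$. It has \emph{degree $d\geq0$ at $N$} if $\iota\colon T\to\Sigma T$ is injective in ranks $\geq N$ and its cokernel has degree $d-1$ at $N-1$.
\end{defn}

The condition becomes weaker as $d$ or $N$ grows. Degree $\leq d$ in the sense of \cite{Pal18} is degree $d$ at $0$.

\subsection{Regularity.}
From now on, $U$ denotes a bounded chain complex of systems, and $\Delta U$ denotes the mapping \emph{cone} of $\iota\colon U\to\Sigma U$. Thus $\Delta^kU$ is the total complex of the cube $(U_{A'})_{A'\subseteq A}$, where $|A|=k$. Moving points gives $(\Delta^k\Sigma U)_n\cong(\Delta^kU)_{n+1}$.

\begin{defn}
The complex $U$ is \emph{$c$-regular} if $\Delta^kU$ is $(k-c)$-connective for all $k\geq0$. It is \emph{$d$-polynomial from rank $N$} if $(\Delta^{d+1}U)_n$ is acyclic for all $n\geq N$.
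\end{defn}

The following facts are immediate. An extension of $c$-regular complexes is $c$-regular. If $U$ is $c$-regular then so is $\Sigma U$, while $\Delta U$ is $(c-1)$-regular and $U[t]$ is $(c-t)$-regular. A system that vanishes in ranks $>c$ is $c$-regular.

The next lemma is the source of the factor $\frac32$.

\begin{lem}\label{lKey}
Let $h_*$ be the homology of an exact functor from systems to chain complexes, extended to complexes by totalisation. If $h_{i+1}(\Delta^2U)=0$, then $h_i(\Sigma U)$ embeds in $h_i(\Sigma^2U)$.
\end{lem}

\begin{proof}
The map $\iota_b$ gives a commutative diagram with exact rows
\[
\begin{array}{ccccc}
h_{i+1}(\Delta U)&\xrightarrow{\ \partial\ }&h_i(U)&\xrightarrow{\ \iota_a\ }&h_i(U_a)\\
\downarrow&&\downarrow&&\downarrow\\
h_{i+1}(\Sigma\Delta U)&\xrightarrow{\ \partial\ }&h_i(U_b)&\xrightarrow{\ \iota_a\ }&h_i(U_{\{a,b\}}).
\end{array}
\]
The left vertical map is onto by hypothesis. Every element of the kernel of the lower $\iota_a$ therefore has the form $\iota_b\partial y$. Now $\iota_a\partial y=0$, and the maps $\iota_a$ and $\iota_b$ have the same kernel on $h_i(U)$, since they differ by an isomorphism $U_a\cong U_b$. Hence $\iota_b\partial y=0$.
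\end{proof}

\subsection{Degree and regularity.}
For FI-modules, the following comparison is due to Bahran \cite{Bah23}.

\begin{lem}\label{lCompare}
Let $T$ be a system and $d\geq-1$.
\begin{itemize}
\item[\textup{(a)}] If $T$ has degree $d$ at $N$, then it is $\max(d,N-1)$-regular and $d$-polynomial from rank $N$.
\item[\textup{(b)}] If $T$ is $c$-regular and $d$-polynomial from some rank, then it has degree $d$ at $c+1$.
\end{itemize}
\end{lem}

\begin{proof}
Let $K$ and $Q$ be the kernel and cokernel of $\iota$, so that $\Delta T$ is an extension of $Q$ by $K[1]$. Both parts are proved by induction on $d$.

(a) The case $d=-1$ is clear. Let $d\geq0$ and $c=\max(d,N-1)$. Both $K[1]$ and $Q$ are $(c-1)$-regular and $(d-1)$-polynomial from rank $N$, hence so is $\Delta T$. Since $c\geq0$, the system $T$ is also $(-c)$-connective, and the claim follows.

(b) First let $U$ be any $t$-regular complex that is acyclic in large ranks. Apply Lemma \ref{lKey} to $U,\Sigma U,\Sigma^2U,\ldots$ with $h_i=H_i((\Delta^k-)_n)$. For $i+1<k+2-t$, it embeds $h_i(\Sigma U)$ in $h_i(\Sigma^jU)$ for every $j\geq1$, and the latter vanishes for large $j$. So $\Sigma U$ is $(t-1)$-regular. Iterating, we find that $U_n=(\Sigma^nU)_0$ is $(n-t)$-connective.

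Taking $U=\Delta^{d+1}T$ and $t=c-d-1$ shows that $H_{d+1}(\Delta^{d+1}T)$ vanishes in ranks $>c$. If $d=-1$, this homology is $T$, and we are done. If $d\geq0$, it is $\bigcap_{a\in A}\ker\iota_a=K$. Hence $K$ is $c$-regular. It follows that $Q$, an extension of $K[2]$ by $\Delta T$, is $(c-1)$-regular and $(d-1)$-polynomial from some rank. By induction, $Q$ has degree $d-1$ at $c$.
\end{proof}

Let $\cP_d$ be the class of bounded complexes that are $d$-polynomial from rank $0$ and $0$-connective in all sufficiently large ranks. Then $\Sigma\cP_d\subseteq\cP_d$ and $\Delta\cP_d\subseteq\cP_{d-1}$, and $\cP_{-1}$ consists of the acyclic complexes.

\begin{lem}\label{lExtend}
\textup{(a)} Every $U\in\cP_d$ is $d$-regular.

\textup{(b)} If a system $T$ is $d$-polynomial from rank $N$, there is a map $T\to U$, with $U\in\cP_d$, that is a quasi-isomorphism in ranks $\geq N$.
\end{lem}

\begin{proof}
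(a) By induction $\Delta U$ is $(d-1)$-regular, so it remains to show that $U$ is $(-d)$-connective. For $q<-d$ we have $H_{q+1}(\Delta U)=0$. The maps $H_q(U_n)\to H_q(U_{n+1})$ are therefore injective, and these groups vanish for large $n$.

(b) We imitate Goodwillie's construction \cite{Goo03}. Let $U$ be $d$-polynomial from rank $L\geq1$, and let $|A|=d+1$. Define $\Phi U$ by totalising the cube $(U_{A'})_{A'\subseteq A}$ with its initial vertex removed, placing $U_{A'}$ in degree $1-|A'|$. The cone of the natural map $U\to\Phi U$ is $\Delta^{d+1}U[-d]$, so this map is a quasi-isomorphism in ranks $\geq L$. Moreover $\Phi U$ is an iterated extension of complexes $\Sigma^kU[1-k]$ with $k\geq1$, so it is $d$-polynomial from rank $L-1$. The map $T\to\Phi^NT$ is as required.
\end{proof}

\section{A filtration of the twisted chain complex}

Palmer's proof rests on a direct sum decomposition of $T_n$, which general systems lack. We replace it by a filtration of the chain complex.

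\subsection{Connectivity of some cubes.}
The total complex of the chains on a cube of spaces computes the homology of the terminal vertex relative to the homotopy colimit of the others. The relative Serre spectral sequence with local coefficients therefore applies to cubes, both in the base and in the fibre.

\begin{lem}\label{lCube}
Let $V$ be a connected manifold of dimension $\geq2$ with $\partial V\neq\varnothing$. For $I\subseteq\underline r$, let $F_I\subseteq\Emb(r,V)\times X^r$ be the subspace where the points indexed by $I$ lie on $\partial V$. For any local system $L$ on $F_\varnothing$, the total complex of $I\mapsto S_*(F_I;L)$ is $r$-connective. It is acyclic if $V=\partial V\times[0,1)$ and $r\geq1$.
\end{lem}

\begin{proof}
We use induction on $r$. The first claim is clear for $r=0$ and the second for $r=1$. For $I\subseteq\underline{r-1}$, let $F'_I$ be the analogous space for the first $r-1$ points. We must study the cube of pairs $(F_I,F_{I\cup r})$.

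Attach a collar $A=\partial V\times[0,1]$ to $V$ to form $V^+$. For $Z\subseteq V^+$, let $P_I(Z)$ be the space of configurations in $F'_I$ together with an $r$th labelled point in $Z$, distinct from the others. There are maps of cubes of pairs
\[
(F_I,F_{I\cup r})=\bigl(P_I(V),P_I(\partial V)\bigr)\longrightarrow\bigl(P_I(V^+),P_I(A)\bigr)\longleftarrow\bigl(P_I(V^+),P_I(\partial V^+)\bigr),
\]
and $L$ extends over $P_\varnothing(V^+)\simeq F_\varnothing$. Both maps are isomorphisms on homology with coefficients in $L$. For the second, push the last point outwards along the collar. For the first, excise the closed set where the last point lies in $A$ on the same collar line as another point. What remains deformation retracts along collar lines onto the source.

The right-hand pair is a fibre bundle pair over $F'_I$, restricted from $F'_\varnothing$. Its fibre over $x$ is $((V^+\smallsetminus x)\times X,\partial V^+\times X)$. This is a path-connected space with a non-empty subspace, so its $H_0$ vanishes for any local coefficients. In the Serre spectral sequence, the row $q=0$ is therefore zero. By induction, the other rows vanish for $p<r-1$, and they vanish entirely in the second case.
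\end{proof}

For $I\subseteq\underline j$, let $Y_I\subseteq\Emb(j,W)\times X^j$ consist of those $x$ whose points $x_I$ indexed by $I$ lie in $D$ and have label $x_0$. Define $\cK_j(U)$ and $\cQ_j(U)$ to be the $\fS_j$-coinvariants of the total complexes of the cubes
\[
I\mapsto S_*\bigl(Y_I;U(x)\bigr)\qquad\text{and}\qquad I\mapsto S_*\bigl(Y_I;U(x\smallsetminus x_I)\bigr)
\]
respectively. The edges of the second cube use the maps $\iota$, and $\fS_j$ acts with the usual Koszul signs. It permutes the singular simplices freely, so taking coinvariants preserves connectivity and quasi-isomorphisms.

\begin{prop}\label{pConn}
If $U$ is $c$-regular, then $\cK_j(U)$ and $\cQ_j(U)$ are $(j-c)$-connective.
\end{prop}

\begin{proof}
In the second cube, each edge in direction $k$ is a composite of three steps:
\begin{center}
(0) apply $\iota_{x_k}$;\qquad (1) let the label of $x_k$ vary;\qquad (2) let $x_k$ leave $D$.
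\end{center}
Steps in different directions commute, and the cone of a composite is an extension of the cones of its factors. So the total complex is an iterated extension of the total complexes of smaller cubes. There is one for each partition $\underline j=J_0\sqcup J_1\sqcup J_2$, and it performs step $(t)$ in the directions $J_t$.

Consider one of these. Totalising the directions $J_0$ gives a coefficient complex with stalk $(\Delta^{|J_0|}U)_{j-|J_0|}$, which is $(|J_0|-c)$-connective. It thus suffices to show that the remaining cube is $(|J_1|+|J_2|)$-connective for every local system.

Project to the labelled points indexed by $J_0\cup J_1$, which stay in $D$. The directions $J_2$ form a bundle of cubes. Its fibre is the cube of Lemma \ref{lCube}, with $V$ the complement of these points in $W$, so it is $|J_2|$-connective. In the base, each direction in $J_1$ is a product with the pair $(X,x_0)$, whose $H_0$ vanishes for any local coefficients. The Serre spectral sequence gives the claim.

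For $\cK_j(U)$, omit step (0) and use that $U$ is $(-c)$-connective.
\end{proof}

\subsection{The filtration.}

\begin{prop}\label{pFilt}
There are complexes $\cG_n\simeq S_*(C_n(M,X);U)$ with filtrations $F_0\subseteq\cdots\subseteq F_n=\cG_n$ such that
\[
\mathrm{gr}_j\cG_n\simeq\cQ_j(U)\otimes S_*(C_{n-j}(\bR^m)).
\]
There are also filtration-preserving products $\cG_n\otimes S_*(C_k(\bR^m))\to\cG_{n+k}$, which act on $\mathrm{gr}_j$ by juxtaposition in the second factor. The product with a point of $C_1(\bR^m)$ induces $s$ on homology.
\end{prop}

\begin{proof}
Glue $B=D\times[0,1)$ to $W$ along $D$. For a word $\epsilon\in\{W,D,B\}^n$, let $Y_\epsilon$ be the space of $n$-tuples of distinct points of $W\cup B$ whose $k$th point lies in $\epsilon_k$. The points with letter $W$ are labelled in $X$, and they form a configuration $x_W$.

Consider the complexes $S_*(Y_\epsilon;U(x_W))$. Changing a letter $D$ to $B$ gives a chain map, and so does changing it to $W$, using $\iota$. Totalise this diagram by forming $\mathrm{cone}(D\to W\oplus B)$ in each of the $n$ directions, and let $\cG_n$ be the $\fS_n$-coinvariants of the result.

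First filter $\cG_n$ by the number $r$ of letters other than $W$. The bottom stage is $S_*(C_n(W,X);U)$. In the $r$th quotient, (P) allows us to keep $x_W$ in the interior. This quotient then becomes the tensor product of $S_*(C_{n-r}(M,X);U)$ with the coinvariants of the complex of Lemma \ref{lCube} for $V=B$, without labels. It is acyclic for $r\geq1$, so $\cG_n\simeq S_*(C_n(M,X);U)$.

Now let $F_j$ be spanned by the words with at most $j$ letters other than $B$. In $\mathrm{gr}_j$ we may keep the points with letter $B$ off $D$, again by (P). The Eilenberg--Zilber map then gives the stated equivalence.

To define the products, squeeze $B$ into $D\times[0,\frac12)$ and insert $k$ points with letter $B$ in $D\times(\frac12,1)\cong\bR^m$. Finally, let $z$ be a cycle on $C_n(M,X)$. Adding the point $b$ with letter $D$ gives a homology between $s(z)$ and the cycle obtained by adding $b$ with letter $B$. Sliding $b$ into $B$ turns the latter into the product of $z$ with a point.
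\end{proof}

\section{Proof of twisted homological stability}\label{sProof}

Let $\cR_w(U)$ be the mapping cone of $s$ from rank $w-1$ to rank $w$, and write $R_{w,i}(U)$ for its $i$th homology. Let
\[
\partial\colon R_{w,i}(U)\to H_{i-1}(C_{w-1}(M,X);U)
\]
be the connecting map. The map \eqref{eStab} is surjective in degree $i$ if $R_{n+1,i}(T)=0$. It is injective in degree $i$ if $\partial$ vanishes on $R_{n+1,i+1}(T)$.

\subsection{The range in terms of regularity.}

\begin{prop}\label{pReg}
Let $U$ be $0$-connective and $c$-regular, with $c\geq0$.
\begin{itemize}
\item[\textup{(a)}] If $w>2i+c$, then $R_{w,i}(U)=0$.
\item[\textup{(b)}] If $w=2i+c$, then $\partial$ vanishes on $R_{w,i}(U)$.
\item[\textup{(c)}] If $w=2i+c-1$ and $s$ is injective on $H_0(C_c(M,X);U)$, then $\partial$ vanishes on $R_{w,i}(U)$.
\end{itemize}
\end{prop}

\begin{proof}
Let $E_k$ be the cone of $S_*(C_{k-1}(\bR^m))\to S_*(C_k(\bR^m))$. By Theorem \ref{tUntwisted}, it is $\frac k2$-connective and $H_*(C_k(\bR^m))\to H_*(E_k)$ is onto. By Proposition \ref{pFilt}, we may model $\cR_w(U)$ by a filtered complex with
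\begin{equation}\label{eGr}
\mathrm{gr}_j\simeq\cQ_j(U)\otimes E_{w-j}.
\end{equation}
The complex $\cQ_j(U)$ is $0$-connective, so by Proposition \ref{pConn} it is $q_j$-connective for $q_j=\max(0,j-c)$. Hence $\mathrm{gr}_j$ is $\frac12(w-c+|j-c|)$-connective. This proves (a).

Now let $w\geq2i+c-1$. By the K\"unneth theorem,
\[
H_i(\mathrm{gr}_j)=H_{q_j}(\cQ_j(U))\otimes H_{i-q_j}(E_{w-j}),
\]
and this vanishes unless $|j-c|\leq2i+c-w$. We claim that, for these $j$, the projection $H_{q_j}(\cG_j)\to H_{q_j}(\cQ_j(U))$ is onto. Granting this, $H_i(\mathrm{gr}_j)$ is generated by products of cycles of $\cG_j$ with cycles on $C_{w-j}(\bR^m)$, and such products are cycles of $F_j\cG_w$. Induction along the filtration then shows that $H_i(\cG_w)\to R_{w,i}(U)$ is onto, so $\partial=0$.

For $j\leq c$ the claim holds because $q_j=0$ and $F_{j-1}\cG_j$ is $0$-connective. This proves (b). For (c) we also need $j=c+1$, where the claim is equivalent to injectivity of the second map in
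\[
H_0(\cG_c)\longrightarrow H_0(F_c\cG_{c+1})\longrightarrow H_0(\cG_{c+1}).
\]
The first map is onto by \eqref{eGr}, since $E_k$ is $1$-connective for $k\geq1$. The composite is injective by hypothesis, so the second map is injective.
\end{proof}

\subsection{The range in terms of degree.}
Adding the point $a$ to configurations defines a map $R_{w-1,i}(\Sigma U)\to R_{w,i}(U)$.

\begin{lem}\label{lResolution}
Let $U\in\cP_d$ and $w>i+d$. Suppose that $R_{w-p,q}(\Sigma^pU)=0$ whenever $p\geq2$ and $q\leq i+1-p$. Then $R_{w-1,i}(\Sigma U)\to R_{w,i}(U)$ is onto.
\end{lem}

\begin{proof}
Form the complexes $\cK_j(U)$ with the points $x_I$ confined to a small open disc $D_1\subset D$ around $a$, far from $b$. By (P), Proposition \ref{pConn} still applies. Adding $b$ gives a map $\cK_{w-1}(U)\to\cK_w(U)$, where configurations in the source avoid $b$. By Lemma \ref{lExtend}(a), its cone $\mathcal C$ is $(w-d)$-connective. So $H_i(\mathcal C)=0$.

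Filter $\mathcal C$ by $p=|I|$. Then $F_0\mathcal C=\cR_w(U)$. Projecting to the $p$ confined points gives a spectral sequence
\[
H_t\bigl(C_p(D_1);R_{w-p,q}(\Sigma^pU)\bigr)\ \Rightarrow\ H_{t+q+p}(\mathrm{gr}_p\mathcal C),
\]
with local coefficients on the left. Hence $H_{i+1}(\mathrm{gr}_p\mathcal C)=0$ for $p\geq2$, and so $H_i(F_1\mathcal C)=0$. The connecting map $H_{i+1}(\mathrm{gr}_1\mathcal C)\to H_i(F_0\mathcal C)$ is therefore onto. Since $D_1$ is contractible, this is the map in the statement.
\end{proof}

Write $e_d=\lceil\frac{3d}2\rceil$. Then $e_d=e_{d-2}+3$, and $e_d=e_{d-1}+2$ when $d$ is odd.

\begin{prop}\label{pDeg}
Let $U\in\cP_d$ and $w>i+d$.
\begin{itemize}
\item[\textup{(a)}] If $w>2i+e_d$, then $R_{w,i}(U)=0$.
\item[\textup{(b)}] If $w=2i+e_d$ and $d$ is odd, then $\partial$ vanishes on $R_{w,i}(U)$.
\end{itemize}
\end{prop}

\begin{proof}
We use induction on $d$, allowing all $i\in\bZ$. The case $d=-1$ is trivial. The case $d=0$ follows from Lemma \ref{lExtend}(a) and Proposition \ref{pReg}(a). Let $d\geq1$. We first show that, for every $U\in\cP_d$,
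\begin{equation}\label{eShift}
R_{v,q}(\Sigma U)=0\qquad\text{if }v\geq2q+e_d\text{ and }v\geq q+d.
\end{equation}
These inequalities say that $v>2(q+1)+e_{d-2}$ and $v>(q+1)+(d-2)$. By induction, $R_{v,q+1}(\Delta^2\Sigma^kU)=0$ for all $k\geq0$. Lemma \ref{lKey} therefore embeds $R_{v,q}(\Sigma U)$ in $R_{v,q}(\Sigma^kU)$ for all $k\geq1$. For large $k$, the complex $\Sigma^kU$ is $0$-connective and $d$-regular. As $e_d>d$, the latter group then vanishes by Proposition \ref{pReg}(a). This proves \eqref{eShift}.

Now let $w\geq2i+e_d$ and $w>i+d$. If $p\geq2$ and $q\leq i+1-p$, then
\[
w-p\geq2q+e_d+p-2\geq2q+e_d\qquad\text{and}\qquad w-p\geq q+d.
\]
By \eqref{eShift}, applied to $\Sigma^{p-1}U$, the hypothesis of Lemma \ref{lResolution} holds. So $R_{w-1,i}(\Sigma U)\to R_{w,i}(U)$ is onto. In case (a) its source vanishes by \eqref{eShift}, and we are done.

In case (b) we have $w-1>2i+e_{d-1}$ and $w-1>i+d-1$, so $R_{w-1,i}(\Delta U)=0$ by induction. Hence both maps in
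\[
R_{w-1,i}(U)\longrightarrow R_{w-1,i}(\Sigma U)\longrightarrow R_{w,i}(U)
\]
are onto. Their composite $s_a$ is stabilisation at $a$. It commutes with $\partial$, and on absolute homology it equals $s$. Thus $\partial s_a=s\partial=0$, and so $\partial=0$ on $R_{w,i}(U)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{tMain}]
By Lemma \ref{lCompare}(a), $T$ is $c$-regular and $d$-polynomial from rank $N$. The first statement uses only these two properties. Proposition \ref{pReg} shows that \eqref{eStab} is surjective in degree $i$ for $n\geq2i+c$, and injective for $n>2i+c$.

For $n\geq N$ we may replace $T$ by some $U\in\cP_d$, by Lemma \ref{lExtend}(b). Proposition \ref{pDeg}(a) gives surjectivity for $n\geq2i+e_d$ and injectivity for $n\geq2i+e_d+2$. If $d$ is odd, part (b) also gives injectivity for $n=2i+e_d+1$. In each case the side condition of that proposition holds because $i\geq0$. For both parities of $d$, we obtain injectivity for $n>2i+\lfloor\frac{3d}2\rfloor+1$. Since $e\leq f$, this proves the first statement.

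Now let $T$ be a functor of degree $d$ on $\cBf(M,X)$. By Proposition \ref{pReg}(c), it suffices to show that $s$ is injective on $H=H_0(C_d(M,X);T)$. Let $x$ have rank $d+1$. Since $(\Delta^{d+1}T)_0$ is acyclic, $T(x)$ is the colimit of the groups $T(y)$ for $y\subsetneq x$. For $y$ of rank $d$ there is a canonical map $T(y)\to H$. The maps for $y$ and $y'$ agree on $T(y\cap y')$, because any two ways of adding a labelled point to $y\cap y'$ are joined by a path. They therefore glue to a map $T(x)\to H$. This map is invariant under parallel transport, so it induces a left inverse for $s$.
\end{proof}

\begin{proof}[Proof of Remark \ref{rHalf}]
Replace $T$ by $U=\Phi^NT\in\cP_d$, which is linear over the same ring. Then $\cQ_j(U)$ is $(j-d)$-connective. For $m\geq3$, untwisted stabilisation from rank $n$ is a $\bZ[\frac12]$-homology isomorphism in degrees $*\leq n$ \cite{KM15}. So $E_k\otimes\bZ[\frac12]$ is $k$-connective, and $\cR_w(U)$ is $(w-d)$-connective by \eqref{eGr}.

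For $m=2$ and $k\geq2$, the map $S^1\simeq C_2(\bR^2)\to C_k(\bR^2)$ is a rational homology equivalence \cite{Arn70}. So $E_k\otimes\mathbb Q$ is $(k-1)$-connective for all $k$, and we lose one degree.
\end{proof}

\section{Examples and optimality}

In this section, $V$ is an FI-module over $\bF$, and $H_i(V)_n$ denotes $H_i(C_n(M,X);V_n)$. For $\alpha\in H_i(V)_n$, let $\bar\alpha$ be its image in the relative group
\[
r_i(V)_n=H_i(\fS_n,\fS_{n-1};V_n,V_{n-1}).
\]
If $\bar\alpha\neq0$, then $\alpha$ is not in the image of $s$.

\subsection{Three operations.}
Put $(I_jV)(x)=\bigoplus_{y\subseteq x,\,|y|=j}V(x\smallsetminus y)$ and $I=I_1$. Summing over the ways to restore one point of $y$ gives the Koszul complex of \cite{CE17},
\[
\cdots\xrightarrow{\ \rho\ }I_2V\xrightarrow{\ \rho\ }IV\xrightarrow{\ \rho\ }V.
\]
In rank $n$, this complex is $(\Delta^nV)_0$. Let $Z_jV\subseteq I_jV$ be the kernel of $\rho$. We say that $V$ has \emph{type $(d,c)$} if it is $c$-regular and $d$-polynomial from some rank.

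\begin{lem}\label{lTypes}
If $V$ has type $(d,c)$, then $IV$, $Z_1V$ and $Z_2V$ have types $(d+1,c+1)$, $(d+1,c+2)$ and $(d+2,c+3)$ respectively. Moreover, there are exact sequences
\begin{align}
&0\to Z_1V\to IV\to V\to0&&\text{in ranks }>c,\label{eZ1}\\
&0\to Z_2V\to I_2V\to Z_1V\to0&&\text{in ranks }>c+1.\label{eZ2}
\end{align}
\end{lem}

\begin{proof}
Sorting the summands by whether $y$ contains the added point gives
\begin{equation}\label{eLeibniz}
\Delta I_jV\cong I_j\Delta V\oplus I_{j-1}V.
\end{equation}
As $I_j$ is exact, iterating this shows that $I_jV$ has type $(d+j,c+j)$.

By regularity, the $j$th homology of the Koszul complex vanishes in ranks $>c+j$, and so is $(c+j)$-regular. This gives the two sequences, and hence the polynomial degrees. If $V'\to V''$ is a surjection from a $(t+1)$-regular module to a $t$-regular one, then its kernel is $(t+1)$-regular. Applying this four times shows that $\rho(IV)$, $Z_1V$, $\rho(I_2V)$ and $Z_2V$ are regular with constants $c+1$, $c+2$, $c+2$ and $c+3$.
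\end{proof}

Call $V$ of type $(d,c)$ \emph{extremal} if, for every $i\geq0$, there is a class $\alpha\in H_i(V)_{2i+c}$ with $\bar\alpha\neq0$. Call it \emph{strongly extremal} if one can also arrange that $s\alpha=0$. For $IV$ and $Z_jV$, these terms refer to the types in Lemma \ref{lTypes}.

\begin{lem}\label{lExtremal}
Let $V$ be extremal of type $(d,c)$.
\begin{itemize}
\item[\textup{(a)}] $IV$ is extremal, and strongly so if $V$ is.
\item[\textup{(b)}] For every $i\geq0$, the map $s$ has non-zero kernel on $H_i(Z_1V)_{2i+c+2}$.
\item[\textup{(c)}] The constant module $\bF$ is extremal of type $(0,0)$, and $Z_1\bF$ is strongly extremal.
\item[\textup{(d)}] If $V$ is strongly extremal, then so is $Z_2V$.
\end{itemize}
\end{lem}

\begin{proof}
(a) Adding a point and including the summand indexed by it defines $\mu\colon H_i(V)_n\to H_i(IV)_{n+1}$. This map commutes with $s$ and satisfies $\rho\mu=s$. For the symmetric groups it is an isomorphism, by Shapiro's lemma. So $\overline{\mu\alpha}\neq0$ whenever $\bar\alpha\neq0$.

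(b) Let $\delta$ be the connecting map of \eqref{eZ1}. Then
\begin{equation}\label{eKill}
s\delta=\delta s=\delta\rho\mu=0.
\end{equation}
Choose $\alpha\in H_{i+1}(V)_{2i+c+2}$ with $\bar\alpha\neq0$. For the symmetric groups, $\ker\delta=\operatorname{im}\rho=\operatorname{im}s$. So $\delta\alpha$ is non-zero, even in the homology of the symmetric group, and it is killed by $s$.

(c) The ring $\bigoplus_nH_*(\fS_n;\bF)$ is polynomial \cite[Theorem I.4.1]{CLM76}. Its generators include the point class in $H_0(\fS_1;\bF)$, which acts as $s$, and the non-zero class $\xi\in H_1(\fS_2;\bF)$. Hence $s$ is injective and $\xi^i$ is not in its image. The class $\xi^i$ is realised in $C_{2i}(M,X)$ by $i$ rotating pairs of points in a small ball, so $\bF$ is extremal.

For the symmetric groups and $V=\bF$, the map $\rho=s\mu^{-1}$ is injective, so $\delta$ is onto. By \eqref{eKill}, $s$ vanishes on $H_*(\fS_n;(Z_1\bF)_n)$. The class from (b) therefore satisfies $\overline{\delta\alpha}\neq0$.

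(d) Let $n=2i+c+3$. Choose $\alpha\in H_{i+1}(V)_{n-1}$ with $\bar\alpha\neq0$ and $s\alpha=0$. Since $\rho\mu\alpha=0$, the class $\mu\alpha$ lifts to some $\beta\in H_{i+1}(Z_1V)_n$. Let $\gamma\in H_i(Z_2V)_n$ be the image of $\beta$ under the connecting map of \eqref{eZ2}.

We first show that $s\gamma=0$. The class $s\beta$ maps to $\mu s\alpha=0$, so it lies in the image of $\delta$. By \eqref{eKill} we get $s^2\beta=0$, and hence $s^2\gamma=0$. But $Z_2V$ is $(c+3)$-regular, so $s$ is injective on $H_i(Z_2V)_{n+1}$ by Proposition \ref{pReg}(b).

Suppose that $\bar\gamma=0$. The sequence \eqref{eZ2} is exact in ranks $n-1$ and $n$, so $\bar\beta$ lifts to $r_{i+1}(I_2V)_n$. Then the non-zero class $\overline{\mu\alpha}$ lies in the image of $\rho\colon r_*(I_2V)_n\to r_*(IV)_n$. We finish by showing that this map is zero.

For an $\bF[\fS_2]$-module $P$, consider the FI-module $n\mapsto\mathrm{Ind}_{\fS_2\times\fS_{n-2}}^{\fS_n}(P\otimes V_{n-2})$. By Shapiro's lemma and the K\"unneth theorem, its relative homology in rank $n$ is $H_*(\fS_2;P)\otimes r_*(V)_{n-2}$, naturally in $P$. The modules $P=\bF$ and $P=\bF[\fS_2]$ give $I_2V$ and $IIV$. The map $\rho$ factors through the map $I_2V\to IIV$ induced by the norm $\bF\to\bF[\fS_2]$, and the norm is zero on $H_*(\fS_2;-)$.
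\end{proof}

\subsection{Proof of Theorem \ref{tSharp}.}

\begin{proof}[The case $N>d+1$]
Here $d<e\leq\lceil\frac{3d}2\rceil$, so $u=e-d-1$ and $k=d-2u-1$ are non-negative. By Lemmas \ref{lTypes} and \ref{lExtremal}, the FI-module
\[
I^kZ_2^uZ_1\bF
\]
is strongly extremal of type $(k+2u+1,k+3u+2)=(d,e)$. By Lemma \ref{lCompare}(b), it has degree $d$ at $e+1\leq N$. This proves (a), and also (b) if $f=e$.

If $f\neq e$, then $d=2u+2$ is even and $f=3u+4\leq N-1$. The module $Z_1Z_2^uZ_1\bF$ has type $(d,f)$, and hence degree $d$ at $N$. Lemma \ref{lExtremal}(b) gives (b).
\end{proof}

\begin{proof}[The case $N\leq d+1$]
Here $e=f=d$. The module $V=I^d\bF$ has degree $d$ at $0$ by \eqref{eLeibniz}, and it is extremal of type $(d,d)$. This proves (a). The homology $H_*(V)_n$ is that of the covering space of $C_n(M,X)$ in which $d$ points are marked and ordered. The classes $\alpha\in H_i(V)_{2i+d}$ constructed above are supported in a small ball, with constant labels.

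For (b), choose $0\neq\chi\in H^1(M\times X;\bF)$. Let $\Lambda$ be the system with all stalks $\bF[\bZ/2]$ and identity structure maps, on which a loop acts through the sum of $\chi$ over its strands. It has degree $0$ at $0$. The definition of $I$ and formula \eqref{eLeibniz} make sense for all systems, so $T=I^d\Lambda$ has degree $d$ at $0$.

There is an exact sequence $0\to V\to T\to V\to0$. Its connecting map is the cap product with $\chi'$, the sum of $\chi$ over the unmarked points. This class is a transfer from the covering space with one more marked point. By the projection formula, the image of $\chi'\cap-$ lies in $\rho(H_*(IV)_n)$, which maps to zero in $r_*(V)_n$. So $\alpha$ has non-zero image in $H_i(C_{2i+d}(M,X);T)$.

On the other hand $s\alpha=\chi'\cap(\alpha\times\lambda)$, where $\lambda$ is an extra unmarked point running around a loop that misses the ball and has $\chi(\lambda)=1$. So the image of $\alpha$ is killed by $s$.
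\end{proof}

\section{Closed manifolds}

We add coefficients to the argument of \cite[\S2]{KM16}, which builds on \cite[\S9]{RW13}. In a chart of $\hat M$, let $B_r$ be the open ball of radius $r$ about $0$. Put $M_r=\hat M\smallsetminus\overline B_r$, and take $M=M_1$ with $D\subset\partial B_1$. Let $C_{1,\ell}(-)$ denote configurations $(p,z)$ of one marked point and $\ell$ unmarked points. By hypothesis, $T$ extends to a local system on each $C_n(\hat M,X)$.

For $x\in C_n(M_1,X)$ and $z\in C_\ell(B_1)$, define $\kappa\colon T(x)\to T(x\cup z)$ by adding $\ell$ points on $D$ and moving them to $z$ within $\overline B_1$. This does not depend on the path, since braids of the new points fix the image.

\begin{lem}\label{lKappa}
Let $Y=C_{n-1}(M_3,X)\times X$, where the second factor labels $p$. The map $\kappa\colon T(x\cup p)\to T(x\cup p\cup z)$ extends from $Y\times\partial B_2\times C_\ell(B_1)$ to a morphism of local systems on $Y\times C_{1,\ell}(B_3)$.
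\end{lem}

\begin{proof}
The group $\pi_1C_{1,\ell}(B_3)$ acts trivially on the source, since $B_3$ is contractible. We must show that it fixes the image. It is generated by the braids of $z$ and, if $m=2$, a loop of $p$ around the first new point.

For $\ell=1$ we may take this loop to be $\partial B_2$. It then lies in $C_n(M_1,X)$, so it commutes with $\kappa$ and fixes the image. For general $\ell$, push the first new point into $M_1$ before adding the others. A small loop of $p$ around it commutes with these later additions, which reduces us to $\ell=1$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cClosed}]
Cover $C_n(\hat M,X)$ by two open sets. In the first, no point lies at $0$. In the second, there is a unique point nearest to $0$, and it lies in $B_2$. By radial expansion, these sets and their intersection are equivalent to $C_n(M_1,X)$, $Y\times\overline B_2$ and $Y\times\partial B_2$. Hence $S_*(C_n(\hat M,X);T)$ is equivalent to the cone of the map
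\[
\phi_n\colon S_*(Y;T')[m-1]\longrightarrow S_*(C_n(\hat M\smallsetminus0,X);T)
\]
that lets $p$ sweep out $\partial B_2$. Here $T'$ is $T(x\cup p)$ with $p=0$.

Adding $\ell$ points by means of $\kappa$ defines maps $s^\ell$ on the source and the target of $\phi_n$. On the target this is the $\ell$-fold stabilisation for $T$. On each fibre of $Y\to X$ it is the $\ell$-fold stabilisation for $\Sigma T$, as one sees by moving $p$ and $z$ to $D$.

By Lemma \ref{lKappa}, the composites $s^\ell\phi_n$ and $\phi_{n+\ell}s^\ell$ are, up to homotopy, cross products with two $(m-1)$-cycles on $C_{1,\ell}(B_3\smallsetminus0)$. In both cycles, $z$ is fixed and $p$ sweeps out a sphere about $0$. This sphere encloses all of $z$ in the first cycle and none of $z$ in the second. Their difference is homologous to the sum of $\ell$ small spheres around the points of $z$. These are mutually homologous, by isotopies permuting $z$. So the difference is a boundary modulo $\ell$, and the two composites are chain homotopic.

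We obtain a map from the cone of $\phi_n$ to the cone of $\phi_{n+\ell}$. Let $n\geq N$ and $i<\frac{n-f}2$. By Theorem \ref{tMain}, $s^\ell$ is an isomorphism on the homology of the target in degrees $\leq i$. The system $\Sigma T$ is $c$-regular and $d$-polynomial from rank $N-1$, and $i-1<\frac{n-1-f}2$. By the proof of Theorem \ref{tMain} and the Serre spectral sequence over $X$, the map $s^\ell$ is therefore an isomorphism on $H_q(Y;T')$ for $q\leq i-1$. Since $m\geq2$, the five lemma shows that the map of cones is an isomorphism on $H_i$.
\end{proof}

\end{document}
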